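\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\W}{\mathcal W}
\newcommand{\LL}{\mathcal L}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Wolff potentials and the singular sets of complete conformal metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the singular set $S$ of a complete conformal metric on a domain in a Riemannian manifold of dimension $n\ge4$. Suppose that the negative part of the scalar curvature is in $L^{n/2}$, and that the negative part of the $Q$-curvature is in $L^q$ with $1\le q\le (n^2-2n+8)/16$. We prove that $S$ is finite if $n=4$, and that a Bessel capacity of dimension $(n-4)/2$ vanishes on $S$ if $n\ge5$. The range of $q$ is exact, the exponent $n/2$ cannot be raised, and every set allowed by the conclusion occurs. This improves theorems of Ma and Qing, who assumed nonnegative scalar curvature and $q=2n/(n+4)$, and whose conclusion for $n\geq 5$ was a bound on the Hausdorff dimension.
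\end{abstract}

\subjclass{53C21; 31B35; 53A30; 31C45}
\keywords{Wolff potentials, Bessel capacities, scalar curvature equations, $Q$-curvature equations, Huber's theorem}
\maketitle

\section{Introduction}

In this paper we determine which compact sets are singular sets of complete conformal metrics under integral lower bounds on the scalar curvature and the $Q$-curvature. Our starting point is the work of Ma and Qing \cite{MQ}, which follows a line of results going back to Huber \cite{Hu} and Schoen--Yau \cite{SY}.

Throughout, $(M^n,\bar g)$ is a connected complete Riemannian manifold with $n\geq 3$, the set $S\ne M$ is compact, and $D$ is a bounded open neighborhood of $S$. A smooth metric $g=e^{2w}\bar g$ on $D\setminus S$ is \emph{complete near $S$} if every curve in $D\setminus S$ that tends to $S$ has infinite $g$-length. We write $L^p(g)$ for $L^p(D\setminus S,dvol[g])$, and $f^-=\max\{-f,0\}$.

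For $d>0$ and a finite nonnegative Radon measure $\mu$, consider the Wolff potential
$$
\W_d^\mu(x)=\int_0^1\Big(\frac{\mu(B_r(x))}{r^d}\Big)^{1/d}\frac{dr}r .
$$
We call $S$ \emph{$d$-polar} if, for some such $\mu$, $\W^\mu_d=\infty$ at every point of $S$. For $d<n$ this means that $S$ has zero Bessel capacity $C_{\alpha,p}$ in local coordinates, where $p=d+1$ and $\alpha p=n-d$ (see Lemma \ref{polar}). It is strictly stronger than $\dim_{\mathcal H}S\le d$. On scalar curvature equations we have

\begin{theorem}\label{T1}
Let $n\ge3$. Suppose that $g$ is complete near $S$ and $R^-[g]\in L^p(g)$ for some $p\in[\frac{2n}{n+2},\frac n2]$. Then $S$ is $\frac{n-2}2$-polar. Conversely, if $S$ is $\frac{n-2}2$-polar, then near $S$ there is a complete conformal metric with $R>0$.
\end{theorem}

Dimension bounds for domains in the sphere are due to Schoen--Yau \cite{SY} and Carron \cite{Ca}. On general manifolds, \cite[Theorem 1.3]{MQ} gives $\dim_{\mathcal H}S\le\frac{n-2}2$ when $R^-[g]$ lies both in $L^{2n/(n+2)}(g)$ and in $L^p(g)$ for some $p>n/2$. The capacity in Theorem \ref{T1}, and the use of Wolff potentials to decide completeness, come from Karakhanyan's characterization of complete scalar flat metrics on domains in the sphere \cite{Ka}. For related constructions see \cite{De,KWW}, and for constant positive scalar curvature see \cite{LZ}.

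Our main results concern the $Q$-curvature $Q=-\Delta J+\frac n2J^2-2|A|^2$, where $A$ is the Schouten tensor and $J=\frac R{2(n-1)}$. Put
$$
q_n=\frac{n^2-2n+8}{16}=\frac n4+\frac{(n-2)(n-4)}{16}.
$$

\begin{theorem}\label{T2}
Let $n\ge5$. Suppose that $g$ is complete near $S$ and
$$
R^-[g]\in L^{n/2}(g),\qquad Q^-[g]\in L^q(g)\quad\text{for some }q\in[1,q_n].
$$
Then $S$ is $\frac{n-4}2$-polar, that is, $C_{\frac{n+4}{n-2},\frac{n-2}2}(S)=0$. In particular $\dim_{\mathcal H}S\le\frac{n-4}2$. Conversely, if $S$ is $\frac{n-4}2$-polar, then near $S$ there is a complete conformal metric with $R>0$ and $Q>0$.
\end{theorem}

The bound $\frac{n-4}2$ goes back to Chang--Hang--Yang \cite{CHY}. The strongest earlier result known to us is \cite[Theorem 1.4]{MQ}, which gives the dimension bound when $R[g]\ge0$ and $q=\frac{2n}{n+4}$. Notice that $q_n$ is larger than the scale invariant exponent $n/4$. In dimension four, where $q_4=1$, we obtain a theorem of Huber's type with only scale invariant integral hypotheses.

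\begin{theorem}\label{T3}
Let $n=4$. Suppose that $g$ is complete near $S$, $R^-[g]\in L^2(g)$ and $Q^-[g]\in L^1(g)$. Then $S$ is finite and $Q[g]$ is integrable near $S$. If $M$ is closed and $D=M$, then
\begin{equation}\label{CV}
\int_{M\setminus S}\Big(Q[g]+\frac14|\mathrm{Weyl}[g]|_g^2\Big)\,dvol[g]\le8\pi^2\chi(M\setminus S).
\end{equation}
Conversely, near any finite set there is a complete conformal metric with $R>0$ and $Q>0$.
\end{theorem}

Finiteness was proved by Chang--Qing--Yang \cite{CQY2} on the sphere under further curvature bounds, and in \cite[Theorem 1.5]{MQ} when $R[g]\ge0$. Versions with integral bounds on the full Ricci tensor are in \cite{CH,CL}. For conformal metrics on Euclidean space, inequalities like \eqref{CV} are in \cite{CQY1,LWX}, and integrability of $R^-$ was used in \cite{WW}. Our last theorem shows that the exponents are sharp.

\begin{theorem}\label{T4}
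Let $n\ge4$ and $M=\mathbb R^n$.
\begin{enumerate}
\item For every $q\in(0,\infty]\setminus[1,q_n]$ there are a compact set $S$ with $\dim_{\mathcal H}S>\frac{n-4}2$ and a conformal metric $g$, complete near $S$, with $R[g]\ge0$ and $Q^-[g]\in L^q(g)$.
\item Near a closed ball there is a complete conformal metric with $Q[g]>0$ and $R^-[g]\in L^p(g)$ for all $p\in(\frac n2,\infty]$.
\end{enumerate}
\end{theorem}

We do not determine how far the exponents for $R^-$ can be lowered.

We keep the overall plan of \cite{MQ}: regard $\Delta^2$ as an iterated Laplacian, produce a Radon measure across $S$, and contradict completeness along rays. Under our hypotheses, however, the conformal factor is not superharmonic, and we have no integrability for the negative part of its bi-Laplacian. There are three new steps. Lemma \ref{lower} uses completeness in place of the sign of the scalar curvature. Lemma \ref{superY} converts the fourth order equation into a Schr\"odinger inequality whose potential may be supercritical. Proposition \ref{flux} extracts a finite measure from such an inequality when the potential is merely integrable.

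Section \ref{S2} contains the potential theory. Theorem \ref{T1} is proved in Section \ref{S3}, and Theorems \ref{T2}--\ref{T4} in Section \ref{S4}.

\section{On linear potentials and Wolff potentials}\label{S2}

Unless $g$ is indicated, all quantities refer to $\bar g$, and $\rho$ is the distance of $\bar g$. We shrink $D$ finitely many times without mention. Thus $D$ is a smooth relatively compact open set, each of its components has nonempty boundary, and our functions are defined in a neighborhood of $\bar D$ minus $S$. Let $G$ be the Dirichlet Green operator of $-\Delta$ on $D$ and put
$$
I_\alpha\nu(x)=\int_D\rho(x,x')^{\alpha-n}d\nu(x').
$$
The kernel of $G$ is symmetric, nonnegative and $O(\rho^{2-n})$, and its gradient is $O(\rho^{1-n})$.

A function is called \emph{regular} if it lies in $W^{2,p}_{loc}$ off $S$ for all $p<\infty$. Differential inequalities for regular functions are understood almost everywhere off $S$. Coefficients and right hand sides are always locally bounded off $S$, and are extended by zero on $S$. If such an $F$ is integrable, then $GF$ is regular.

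We write $\mathrm{Cap}_2(S)=0$ if there are Lipschitz functions $0\le\eta_j\le1$, compactly supported in $D$ and equal to $1$ near $S$, with $\|\nabla\eta_j\|_{L^2}\to0$. This implies $vol(S)=0$.

\subsection{Polar sets}
The following lemma is known in Euclidean space (cf. \cite{HW,Ka,De}). We include a proof for manifolds.

\begin{lemma}\label{polar}
The set $S$ is $d$-polar if and only if it carries no probability measure $\nu$ with $\int\W_d^\nu d\nu<\infty$. In this case the measure $\mu$ in the definition can be chosen with support in $S$.
\end{lemma}

\begin{proof}
Given $\mu$ and $\nu$, the Vitali covering lemma shows that the ratio $\mu(B_r(x))/\nu(B_{5r}(x))$ is bounded in $r\in(0,1)$ for $\nu$-a.e.\ $x$. So if $\nu$ has finite energy, then $\W^\mu_d<\infty$ $\nu$-a.e., and $S$ is not $d$-polar.

Suppose now that no such $\nu$ exists. Let $\nu_m$ minimize the weakly lower semicontinuous functional
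$$
E_m(\nu)=\int_{2^{-m}}^1\int_M\nu(B_r(x'))^{1+1/d}\,dvol(x')\,\frac{dr}{r^{n+2}}
$$
among probability measures on $S$. Then $E_m(\nu_m)\to\infty$, for otherwise a weak limit would have finite energy by Fubini's theorem. Varying $\nu_m$ toward $\delta_x$, where $x\in S$, gives
$$
E_m(\nu_m)\le\int_{2^{-m}}^1\int_{B_r(x)}\nu_m(B_r(x'))^{1/d}dvol(x')\frac{dr}{r^{n+2}}\le C\big(1+\W_d^{\nu_m}(x)\big).
$$
Hence $\mu=\sum_k2^{-k}\nu_{m_k}$ works if $m_k$ grows fast enough.
\end{proof}

By Wolff's inequality and the dual definition of capacity \cite[Sections 2.2 and 4.5]{AH}, the condition in Lemma \ref{polar} is the vanishing of the Bessel capacity named in the introduction. By Frostman's lemma it implies $\dim_{\mathcal H}S\le d$.

\subsection{Estimates on dyadic balls}
Given $x\in S$ and a small $r_0$, put $r_i=2^{-i}r_0$ and $B_i=B_{r_i}(x)$. Let $\av f_i$ be the average of $f$ over $B_i$, and let $\|f\|_{s,i}=\av{|f|^s}_i^{1/s}$. Constants may depend on $x$ but never on $i$. With $d>0$ fixed, we write
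$$
a_i\preceq r_i^\lambda\qquad\text{if}\qquad\sum_i(r_i^{-\lambda}a_i)^{1/d}<\infty .
$$
Then $\W^\mu_d(x)<\infty$ if and only if $\mu(B_i)\preceq r_i^d$. In that case $\mu(B_i)$ decays geometrically.

Let $\alpha\in\{1,2\}$, $\nu\geq0$ and $i\ge1$. Splitting $D\setminus B_{i-1}$ into annuli gives
\begin{equation}\label{far}
I_\alpha(\nu|_{D\setminus B_{i-1}})\le C\Big(\nu(D)+\sum_{l<i}r_l^{\alpha-n}\nu(B_l)\Big)\quad\text{on }B_i.
\end{equation}
On $B_{i-1}$ we apply Minkowski's inequality or the Hardy--Littlewood--Sobolev inequality. Together with \eqref{far} this gives
\begin{align}
\|I_\alpha\nu\|_{s,i}&\le C\Big(\nu(D)+\sum_{l<i}r_l^{\alpha-n}\nu(B_l)\Big)\quad\text{for }0<s<\tfrac n{n-\alpha},\label{dy1}\\
\|I_2f\|_{s,i}&\le C\Big(\|f\|_{L^1}+\sum_{l<i}r_l^2\|f\|_{s_1,l}\Big)\quad\text{for }0<\tfrac1s=\tfrac1{s_1}-\tfrac2n,\ s_1>1.\label{dy2}
\end{align}

\begin{lemma}\label{gron}
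Let $\lambda>0$. Suppose that nonnegative sequences satisfy $a_i\le C+\sum_{l<i}(\epsilon_la_l+m_l)$, where $\limsup\epsilon_l<2^\lambda-1$ and $m_l\preceq r_l^{-\lambda}$. Then $a_i\preceq r_i^{-\lambda}$.
\end{lemma}

\begin{proof}
The right hand side $A_i$ satisfies $A_{i+1}\le2^{\lambda'}A_i+m_i$ for some $\lambda'<\lambda$ and all large $i$. So $r_i^\lambda A_i$ is at most a decaying geometric sequence plus the convolution of such a sequence with $r_l^\lambda m_l$. This convolution preserves $\ell^{1/d}$, by Young's inequality if $d\le1$ and by subadditivity if $d>1$.
\end{proof}

Completeness will be used through the next lemma.

\begin{lemma}\label{compl}
Let $g=e^{2w}\bar g$ be complete near $S$.
\begin{enumerate}
\item There are Lipschitz functions $0\le\chi_j\le1$ that vanish near $S$, increase to $1$ off $S$, and satisfy $|\nabla\chi_j|\le e^w/j$.
\item If $vol(S)=0$, then for every $x\in S$ we have $\int_{B_0}e^w\rho(x,\cdot)^{1-n}=\infty$. Hence $\sum_ir_i\av{e^w}_i=\infty$.
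\end{enumerate}
\end{lemma}

\begin{proof}
On the $k$-th component of $\bar D\setminus S$, let $\varrho$ be $k$ plus the $g$-distance to a base point. By the Hopf--Rinow theorem, $\varrho$ is proper on $\bar D\setminus S$. Take $\chi_j=\min\{1,(2-\varrho/j)^+\}$.

For (2), almost every radial geodesic of $B_0$ contains a point outside $S$. Follow it from that point toward $x$ until it first meets $S$. This arc has infinite $g$-length. Now integrate in polar coordinates.
\end{proof}

In the opposite direction, polar sets produce complete metrics.

\begin{lemma}\label{build}
Let $d\ge\frac12$, and let $\mu$ be supported in $S$ with $\W^\mu_d=\infty$ on $S$. Let $K$ be a kernel, smooth and positive off the diagonal, that equals $\rho^{-2d}+\rho^{\frac12-2d}$ near the diagonal. Put $u=\int K(\cdot,x')d\mu(x')$. Then $u^{2/d}\bar g$ is complete near $S$. Moreover, for $\lambda>d$,
\begin{equation}\label{blow}
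\int\rho(x,x')^{-\lambda}d\mu(x')\to\infty\quad\text{as }x\to S.
\end{equation}
\end{lemma}

\begin{proof}
Since $u$ is bounded below by a positive constant, a curve of finite length that tends to $S$ converges to some $x\in S$. We have $u\ge c\mu(B_i)r_i^{-2d}$ on $B_i$. So crossing $B_i\setminus B_{i+1}$ takes length at least $c(r_i^{-d}\mu(B_i))^{1/d}$, and these numbers have infinite sum. This proves completeness.

At points of $S$ the ratio $r^{-\lambda}\mu(B_r)$ is unbounded. Hence the lower semicontinuous function in \eqref{blow} is infinite on the compact set $S$, and \eqref{blow} follows.
\end{proof}

\subsection{Supersolutions with integrable potentials}

\begin{proposition}\label{flux}
Suppose that $\mathrm{Cap}_2(S)=0$, $0\le\beta\in L^1(D)$, and $Y\ge0$ is regular with $-\Delta Y+\beta Y\ge0$. Put $\Psi=G\beta$ and $Z=Ye^{-\Psi}$, and let $0<d<n-2$. Then there is a finite measure $\mu$ such that
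$$
\av Z_i\preceq r_i^{d+2-n}\quad\text{at every }x\in S\text{ with }\W^\mu_d(x)<\infty .
$$
\end{proposition}

\begin{proof}
Let $\Phi=e^{-\Psi}$, $Y_k=\min\{Y,k\}$ and $Z_k=Y_k\Phi$. Test the inequality for $Y$ with $(k-Y)^+\eta^2(1-\eta_j)^2$, where $\eta\in C_c^\infty(D)$ is a fixed cut-off equal to $1$ near $S$. This shows that $\nabla Y_k\in L^2$, and so $Y_k\in W^{1,2}(D)$. The standard bound $\int_{\{\Psi<k\}}|\nabla\Psi|^2\le k\int\beta$ gives $\Phi\in W^{1,2}(D)$.

Off $S$, the function $Y_k$ is a weak supersolution and $\Delta\Phi=(\beta+|\nabla\Psi|^2)\Phi$. So for Lipschitz $\zeta\ge0$ with compact support in $D\setminus S$,
$$
\int(\Phi\nabla Y_k-Y_k\nabla\Phi)\cdot\nabla\zeta=\int\nabla Y_k\cdot\nabla(\Phi\zeta)-\int\nabla(Y_k\zeta)\cdot\nabla\Phi\ \ge\int Z_k|\nabla\Psi|^2\zeta .
$$
The vector field on the left is in $L^2$. Using $\zeta(1-\eta_j)$, we see that the left side is at least the right side for all $0\le\zeta\in C_c^\infty(D)$. Therefore
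\begin{equation}\label{muk}
\mu_k:=-\Delta Z_k-2\dv(Z_k\nabla\Psi)\ \ge\ Z_k|\nabla\Psi|^2
\end{equation}
is a Radon measure on $D$. For large $k$ we have $Y_k=Y$ near the support of $\nabla\eta$. So neither $\mu_k(\eta)$ nor the bounded function $-\Delta(\eta Z_k)-\eta\mu_k-2\dv(\eta Z_k\nabla\Psi)$ depends on $k$. Green's formula gives
\begin{equation}\label{rep}
\eta Z_k\le C\big(1+I_2(\eta\mu_k)+I_1(\eta Z_k|\nabla\Psi|)\big).
\end{equation}
Integrating and using \eqref{muk}, we get $\int\eta Z_k\le C+C(\int\eta Z_k)^{1/2}$. Hence $\eta Z$ and $\eta Z|\nabla\Psi|^2$ are integrable. We may therefore let $k\to\infty$ in \eqref{muk} and apply Green's formula again. This gives \eqref{rep} for $Z$, with a finite measure $\mu\ge\eta Z|\nabla\Psi|^2$ in place of $\eta\mu_k$.

Take $B_0\subset\{\eta=1\}$. By the Cauchy--Schwarz inequality,
$$
r_l^{1-n}\int_{B_l}Z|\nabla\Psi|\le C\av Z_l^{1/2}\big(r_l^{2-n}\mu(B_l)\big)^{1/2}.
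$$
So \eqref{dy1} gives, for any $\epsilon>0$,
$$
\av Z_i\le C+\sum_{l<i}\big(\epsilon\av Z_l+C_\epsilon r_l^{2-n}\mu(B_l)\big).
$$
Apply Lemma \ref{gron} with $\lambda=n-2-d$.
\end{proof}

\section{On scalar curvature equations}\label{S3}

With $\mathsf j=J[g]e^{2w}-J[\bar g]$, the scalar curvature equation reads
\begin{equation}\label{sc}
-\Delta w=\mathsf j+\tfrac{n-2}2|\nabla w|^2,\qquad\text{that is,}\qquad-\Delta e^{\frac{n-2}2w}=\tfrac{n-2}2\,\mathsf j\,e^{\frac{n-2}2w}.
\end{equation}

\subsection{Preliminaries}
In this subsection $g$ is complete near $S$, $0\le\kappa\in L^{n/2}(D)$, and $U$ is a regular function with
\begin{equation}\label{U}
U\ge e^{\frac{n-2}2w},\qquad-\Delta U+\kappa U\ge0 .
\end{equation}
The next lemma is Moser's iteration, run with the cut-offs $\chi_j$.

\begin{lemma}\label{moser}
We have $\mathrm{Cap}_2(S)=0$. Moreover, $U^s\in L^1(D)$ for all real $s<\frac n{n-2}$, and $U^\theta|\nabla\log U|^2\in L^1(D)$ for all real $\theta<1$. For $x\in S$ and $s,s'\in(0,\frac n{n-2})$,
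\begin{equation}\label{RH}
\|U\|_{s,i}\le C\|U\|_{s',i-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $0\ne\theta<1$, $\tilde U=U+1/k$ and $h=\min\{\tilde U,k\}^{\theta/2}$. Set $h=k^{\theta/2}$ on $S$. For Lipschitz $\zeta$ with compact support in $D$, test \eqref{U} with $(\tilde U^{\theta-1}-k^{\theta-1})^+\zeta^2\chi_j^2$. This gives
$$
\int\zeta^2\chi_j^2|\nabla h|^2\le C_\theta\int_{\{\tilde U<k\}}h^2\big(|\nabla(\zeta\chi_j)|^2+\kappa\zeta^2\big).
$$
On $\{\tilde U<k\}$ we have $|\nabla\chi_j|\le C_k/j$, so we may let $j\to\infty$. The functions $h_j=k^{\theta/2}+\chi_j(h-k^{\theta/2})$ are Lipschitz, they equal $k^{\theta/2}$ near $S$, and $\zeta h_j\to\zeta h$ in $W^{1,2}_0(D)$.

Suppose that $\zeta$ is supported in a small neighborhood of $S$, depending on $\theta$. The $L^{n/2}$ norm of $\kappa$ is small there, so the Sobolev inequality absorbs the term with $\kappa$. Thus
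\begin{equation}\label{cacc}
\|\zeta h\|_{L^{2n/(n-2)}}+\|\nabla(\zeta h)\|_{L^2}\le C_\theta\|h\nabla\zeta\|_{L^2}.
\end{equation}
If $\zeta=1$ near $S$, the right hand side is bounded in $k$. For $\theta=\frac12$, the functions $k^{-1/4}\zeta h_j$ then show that $\mathrm{Cap}_2(S)=0$. Letting $k\to\infty$ gives the integrability statements; the case $\theta=0$ follows from $\theta=\pm\frac12$.

Finally, take $\zeta$ supported in $B_{i-1}$ with $i$ large. Then \eqref{cacc} raises the exponent of $U$ from $\theta\in(0,1)$ to $\frac{n\theta}{n-2}$. Finitely many such steps give \eqref{RH}.
\end{proof}

\begin{proposition}\label{budget}
Let $0<d<n-2$. There is a finite measure $\mu$ such that, at every $x\in S$ with $\W^\mu_d(x)<\infty$,
$$
\|U\|_{s,i}\preceq r_i^{d+2-n}\quad\text{for all }0<s<\tfrac n{n-2}.
$$
\end{proposition}

\begin{proof}
Apply Proposition \ref{flux} with $Y=U$ and $\beta=\kappa$, and add $\kappa^{n/2}dvol$ to the resulting measure. The numbers $r_l^{2-n}\int_{B_l}\kappa\le C\mu(B_l)^{2/n}$ are summable. So \eqref{far} gives $\Psi\le C+CI_2(\kappa1_{B_{i-1}})$ on $B_i$. Trudinger's inequality for Riesz potentials \cite[Lemma 7.13]{GT} now yields $\av{e^\Psi}_i\le C$. Hence $\|U\|_{1/2,i}\le\av Z_i\av{e^\Psi}_i\le C\av Z_i$, and we conclude by \eqref{RH}.
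\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Let $d=\frac{n-2}2$. Splitting $J^-[g]$ at height $1$, we write $J^-[g]=J_1+J_2$ with $J_1\in L^{n/2}(g)$ and $J_2\in L^{2n/(n+2)}(g)$. Then
$$
\kappa=d\,(J_1e^{2w}+|J[\bar g]|)\in L^{n/2}(D),\qquad F=d\,J_2e^{\frac{n+2}2w}\in L^{\frac{2n}{n+2}}(D).
$$
By \eqref{sc}, $U=e^{dw}+GF$ satisfies \eqref{U}. Let $\mu$ be given by Proposition \ref{budget}. If $\W_d^\mu(x)<\infty$ for some $x\in S$, then
$$
\sum_ir_i\av{e^w}_i\le\sum_i\big(r_i^d\|U\|_{1/d,i}\big)^{1/d}<\infty,
$$
because $\frac1d<\frac n{n-2}$ and $d+2-n=-d$. This contradicts Lemma \ref{compl}. So $S$ is $d$-polar.

For the converse, take $u$ from Lemma \ref{build}. Since $\Delta\rho^s=s(s+n-2)\rho^{s-2}+O(\rho^s)$, we have $(-\Delta+dJ)K\ge c\rho^{\frac12-n}-C$. By \eqref{blow}, $(-\Delta+dJ)u>0$ near $S$. This says that $R>0$. \qed

\section{On $Q$-curvature equations}\label{S4}

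In this section $n\ge4$ and
$$
d=\tfrac{n-4}2,\qquad u=e^{dw},\qquad v=-\dv(u\nabla w),\qquad N=(1+|\nabla w|^2)^{1/2}.
$$
Thus $-\Delta u=dv$. The Paneitz operator is $P=\Delta^2+\dv(T\nabla\,\cdot)+dQ[\bar g]$, where $T=4A-(n-2)J\bar g$. In all dimensions $n\ge4$, the $Q$-curvature equation can be written as
\begin{equation}\label{Q}
-\Delta v+\dv(uT\nabla w)+Q[\bar g]u=Q[g]e^{4w}u\quad\text{in }D\setminus S.
\end{equation}

\subsection{Preliminaries}
Assume that $g$ is complete near $S$ and $R^-[g]\in L^{n/2}(g)$. Then $\kappa_0=1+\mathsf j^-\in L^{n/2}(D)$, and \eqref{sc} gives
\begin{equation}\label{vlow}
v=u(\mathsf j+|\nabla w|^2)\ge u(N^2-\kappa_0).
\end{equation}
Lemma \ref{moser} applies to $U=e^{\frac{n-2}2w}$. Hence $\mathrm{Cap}_2(S)=0$, and
\begin{equation}\label{int}
e^{sw}\in L^1(D)\ \text{ for }s<\tfrac n2,\qquad e^{sw}N^2\in L^1(D)\ \text{ for }s<\tfrac{n-2}2 .
\end{equation}
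In particular $uN^2$ and $\kappa_0u$ are integrable. Since truncations of $w$ lie in $W^{1,2}(D)$, we also have $w\in W^{1,2}(D)$ and $u\in W^{1,1}(D)$.

\begin{lemma}\label{vL1}
We have $v\in L^1(D)$, and $-\dv(u\nabla w)=v$ in the sense of distributions on $D$.
\end{lemma}

\begin{proof}
Test with $\zeta\chi_j\min\{1,(2-w/k)^+\}$, where $0\le\zeta\in C^\infty_c(D)$. The term containing $\nabla\chi_j$ is at most $C_k/j$. The term from the last factor is at most $\frac Ck\int uN^2$. Let $j\to\infty$ and then $k\to\infty$, using $v\ge-\kappa_0u$ and monotone convergence.
\end{proof}

The next lemma replaces the assumption $R[g]\ge0$. It rests on the observation that $\nabla w$ is in $L^n$ on the set where $v$ is negative.

\begin{lemma}\label{lower}
Let $Y$ be regular, let $b$ be a vector field with $|b|\le1$, and let $1\le\kappa\in L^{n/2}(D\setminus S)$. Suppose that on $\{Y<0\}$,
$$
-\Delta Y+b\cdot\nabla Y\ge0,\qquad|\nabla w|^2\le\kappa,\qquad-Y\le\kappa u .
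$$
Then $Y$ is bounded below near $S$.
\end{lemma}

\begin{proof}
Let $D'\Subset D$ be a neighborhood of $S$ such that $\|\kappa\|_{L^{n/2}(D'\setminus S)}$ is small. Choose $c\ge0$ with $Y+c>0$ on $\partial D'$. Put $\psi=(Y+c)^-$ on $D'\setminus S$ and $\xi=e^{-(d+1)w^+}\chi_j$. Testing with $\xi^2\psi$ gives
$$
\int|\nabla(\xi\psi)|^2\le\int\xi^2\psi|\nabla\psi|+\int\psi^2|\nabla\xi|^2 .
$$
On $\{\psi>0\}$ we have $\psi\le\kappa e^{dw}$ and $|\nabla w|^2\le\kappa$, while $|\nabla\chi_j|\le e^w/j$. Therefore
$$
\int|\nabla(\xi\psi)|^2\le C\int\psi^2(\xi^2+|\nabla\xi|^2)\le C\int\kappa(\xi\psi)^2+\frac C{j^2}\int\kappa^2 .
$$
The last integral is finite because $n\ge4$, and the Sobolev inequality absorbs the one before it. So $\|\xi\psi\|_{L^{2n/(n-2)}}\le C/j$. Letting $j\to\infty$ gives $\psi=0$.
\end{proof}

\subsection{$Q$-curvature equations in dimensions greater than $4$}
Assume the hypotheses of Theorem \ref{T2}. The lower order term in \eqref{Q} contains the full Hessian of $w$. To absorb it we subtract $uN$ from $v$. Put
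$$
b=\frac{\nabla w}N,\qquad\LL=-\Delta+b\cdot\nabla,\qquad X=v-uN,\qquad\Theta=X+2\kappa_0u .
$$
By \eqref{vlow}, $uN\le\frac12u(N^2+1)\le\frac12v+\kappa_0u$. So $2\Theta\ge v+2\kappa_0u$, and \eqref{vlow} gives
\begin{equation}\label{Theta}
uN^2+|v|\le4\Theta .
\end{equation}

\begin{lemma}\label{bochner}
We have $\LL X\ge-Q^-[g]e^{4w}u-C\Theta$.
\end{lemma}

\begin{proof}
Let $y=v/u$ and $E=|\nabla^2w|^2-|\nabla N|^2$. We have $\nabla N=\nabla^2w(b,\cdot)$ and $\nabla\Delta w=-\nabla y-2dN\nabla N$. Bochner's formula gives
$$
\Delta N=\frac EN-b\cdot\nabla y-2d\,\nabla w\cdot\nabla N+Ric(b,\nabla w).
$$
Since $b\cdot\nabla w=N-1/N$, it follows that
$$
\Delta(uN)=\frac{uE}N-b\cdot\nabla v-\frac{dv}N+u\,Ric(b,\nabla w).
$$
Combining this with \eqref{Q} and $|\nabla(uN)|\le u(|\nabla^2w|+dN^2)$, we obtain
$$
\LL X\ge-Q^-[g]e^{4w}u+\frac{uE}N-C\big(u|\nabla^2w|+uN^2+|v|\big).
$$
Take an orthonormal frame whose first vector is parallel to $\nabla w$. Then $E$ dominates the square of every entry of $\nabla^2w$ except $w_{11}$. Hence $|\nabla^2w|\le C(\sqrt E+|\Delta w|)$. Now use $C\sqrt E\le E/N+C^2N$, $u|\Delta w|\le|v|+duN^2$ and \eqref{Theta}.
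\end{proof}

Splitting at height $1$, write $Q^-[g]=Q_1+Q_2$ with $Q_1\in L^1(g)$ and $Q_2\in L^{q_n}(g)$. For the rest of this subsection $q=q_n$, so that
\begin{equation}\label{qn}
(4q-n)\frac2{n-2}=d .
\end{equation}
Since $q<n(n+2)/16$, we have $\frac8n-\frac1q<\frac8{n+2}$. For $n=5$ we have $\frac8n-\frac1q=\frac{104}{115}<1$. So we can fix first $t$, and then $s_0\in(1,\frac n2)$ and $m$, with
\begin{equation}\label{exp}
\begin{gathered}
t>\max\Big\{1,\frac{n+2}8\Big\},\qquad\frac1t\ge\frac1q+\frac{4-n/q}{s_0},\\
\frac n4<m<\min\Big\{\frac n2,\frac{(2t-1)n}{n-2}\Big\}.
\end{gathered}
\end{equation}
Notice that $t<n/4$, because $q>n/4$. Write $Q_2e^{4w}=(Q_2e^{nw/q})\,e^{(4-n/q)w}$. H\"older's inequality and \eqref{int} show that $Q_2e^{4w}\in L^t(D)$.

\begin{lemma}\label{superY}
There are functions $\kappa,\kappa_1\in L^{n/2}(D)$ with $\kappa_0\le\kappa\le\kappa_1$, a function $\beta\ge\kappa_0$, and a regular function $Y\ge0$ such that
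$$
-\Delta Y+\beta Y\ge0,\qquad|v|\le4Y+8\kappa_0u,
$$
and
\begin{equation}\label{beta}
\beta\le C\big(1+I_2(V^t)\big)^{\frac1{2t-1}}+\kappa_1,\qquad\text{where } V=Q_2e^{4w}+\kappa^2\in L^t(D).
\end{equation}
In particular $\beta\in L^m(D)$.
\end{lemma}

\begin{proof}
We shall twice use the concave function
$$
f(s)=e+\int_0^s\Big(1+\frac1{\log(e+\tau)}\Big)d\tau\qquad(s\ge0).
$$
It satisfies $e+s\le f(s)\le e+2s$ and $1\le f'\le2$, and
\begin{equation}\label{f}
-f''(s)\tau^2\ge2\tau-f(s)\log^2(e+s)\quad\text{for all }\tau\ge0 .
\end{equation}

\smallskip\noindent{\bf Step I.} We first remove $Q_1$. Let $F=Q_1e^{4w}u$, so that $\int Fu=\int Q_1dvol[g]<\infty$. Let $\beta_0=(d+1)\kappa_0$. By \eqref{vlow}, $(-\Delta+\beta_0)u\ge u$.

Solve $(-\Delta+\beta_0)z_k=F$ with zero boundary values on smooth open sets that exhaust $D\setminus S$. The $z_k$ are nonnegative and increasing. Green's identity gives $\int z_ku\le\int Fu$, since the outer normal derivative of $z_k$ is nonpositive. By interior estimates, the limit $z_\infty$ is a regular solution, and $z_\infty u\in L^1$. As $u^{-1}\in L^1$ by \eqref{int}, we get $z_\infty^{1/2}\in L^1$. Hence
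$$
\kappa:=2\beta_0+\log^2(e+z_\infty)\in L^{n/2}(D).
$$
By \eqref{f}, the function $z=f(z_\infty)$ satisfies $\LL z+\kappa z\ge F$.

\smallskip\noindent{\bf Step II.} Next we remove $Q_2$. For a constant $a>0$ to be chosen, put
$$
\Lambda=\big(1+(2t-1)a\,G(V^t)\big)^{\frac1{2t-1}}\ge1 .
$$
Then $-\Delta\Lambda=(2t-2)|\nabla\Lambda|^2/\Lambda+aV^t\Lambda^{2-2t}$. By Young's inequality and \eqref{Theta},
$$
\LL(\Lambda u)\ge-u\Delta\Lambda-Cu|\nabla\Lambda|N-d\Lambda|v|\ge aV^t\Lambda^{2-2t}u-C\Lambda\Theta .
$$
Together with Lemma \ref{bochner} this gives
$$
\LL(X+\Lambda u)\ge-F+u\big(aV^t\Lambda^{2-2t}-V\big)-C_1\Lambda\Theta,
$$
where $C_1\ge1$ does not depend on $a$. Put $\beta_1=C_1\Lambda+\kappa$. We have $X+\Lambda u=\Theta+(\Lambda-2\kappa_0)u$, $\kappa_0\le\kappa$ and $\kappa^2\le V$. Therefore
$$
\begin{aligned}
\beta_1(X+\Lambda u)&\ge C_1\Lambda\Theta+u\big(C_1\Lambda^2-2C_1\Lambda\kappa-2\kappa^2\big)\\
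&\ge C_1\Lambda\Theta+u\big(\tfrac12\Lambda^2-4C_1V\big).
\end{aligned}
$$
With $\sigma=V/\Lambda^2$, we conclude that
$$
(\LL+\beta_1)(X+\Lambda u)\ge-F+u\Lambda^2\big(a\sigma^t+\tfrac12-5C_1\sigma\big).
$$
Since $t>1$, we can fix $a$ so large that the last bracket is nonnegative for all $\sigma\ge0$. Then $Y_1=X+\Lambda u+z$ satisfies $(\LL+\beta_1)Y_1\ge0$.

\smallskip\noindent{\bf Step III.} On $\{Y_1<0\}$ we have $\LL Y_1\ge0$ and $X<0$. So on this set \eqref{Theta} gives $N^2\le8\kappa_0$ and $-Y_1\le-X\le2\kappa_0u$. By Lemma \ref{lower}, $Y_2=Y_1+c\ge0$ for some $c\ge0$. Also $(\LL+\beta_1)Y_2\ge0$.

Put $Y=f(Y_2)$. By \eqref{f}, $-\Delta Y+\beta Y\ge0$ with
$$
\beta=2C_1\Lambda+\kappa_1,\qquad\kappa_1=2\kappa+\log^2(e+Y_2).
$$
By \eqref{exp}, $\Lambda\in L^m$. Since $Y_2\le|v|+\Lambda u+z+c$, we have $Y_2^{1/2}\in L^1$, and so $\kappa_1\in L^{n/2}$. Finally $X\le Y$, so \eqref{Theta} gives the bound for $|v|$.
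\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\mu$ be the sum of three finite measures: the one from Proposition \ref{budget} for $U=e^{\frac{n-2}2w}$, the one from Proposition \ref{flux} for the pair $(Y,\beta)$ of Lemma \ref{superY}, and $(Q_2^qe^{nw}+\kappa_1^{n/2})dvol$. Suppose that $\W^\mu_d(x)<\infty$ for some $x\in S$. Put
$$
\theta_i=r_i\|e^w\|_{s_0,i},\qquad\epsilon_i=r_i^2\|\beta\|_{m,i},\qquad L_i=1+\sum_{l<i}r_l^2\av{|v|}_l .
$$
We shall prove that $\sum\theta_i<\infty$, which contradicts Lemma \ref{compl}.

\smallskip\noindent{\bf Step I.} We show that $\beta$ is small at $x$. By H\"older's inequality and \eqref{exp},
$$
\omega_i:=r_i^4\|V\|_{t,i}\le C\big(\mu(B_i)\theta_i^{4q-n}\big)^{1/q}+C\mu(B_i)^{4/n}.
$$
By \eqref{beta} and \eqref{dy1},
$$
\epsilon_i\le C\Big(r_i^{4t-2}+\sum_{l<i}2^{-(4t-2)(i-l)}\omega_l^t\Big)^{\frac1{2t-1}}+C\mu(B_i)^{2/n}.
$$
Since $d+2-n=-n/2$, Proposition \ref{budget} gives $\theta_i=o(r_i^{-2/(n-2)})$. Also $\mu(B_i)=o(r_i^d)$. So \eqref{qn} yields $\omega_i\to0$, and hence $\epsilon_i\to0$. The same estimates show that
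\begin{equation}\label{boot}
\sum\epsilon_i<\infty\qquad\text{if }\ \theta_i=O(r_i^{-\delta})\ \text{ for some }\delta<\tfrac2{n-2}.
\end{equation}

\smallskip\noindent{\bf Step II.} We derive a recursion for $L_i$. By Lemma \ref{vL1}, $u-d\,Gv$ is a bounded positive harmonic function. So \eqref{dy1} gives $\av u_i\le CL_i$. By \eqref{RH},
\begin{equation}\label{uL}
\|u\|_{s,i}\le CL_i\quad\text{for }0<s<\tfrac n{n-4}.
\end{equation}
In particular, taking $s=s_0/d$,
\begin{equation}\label{thL}
\theta_i\le C(r_i^dL_i)^{1/d}.
\end{equation}
The conjugate exponent $m'$ of $m$ lies in $(\frac n{n-2},\frac n{n-4})$. By \eqref{vlow}, we have $G|v|=Gv+2Gv^-\le Cu+CI_2(\kappa_0u)$. Hence \eqref{dy2}, H\"older's inequality and \eqref{uL} give
\begin{equation}\label{Gv}
\|G|v|\|_{m',i}\le CL_i+C\sum_{l<i}\mu(B_l)^{2/n}L_l\le CL_i .
\end{equation}

Let $\Psi=G\beta$, $Z=Ye^{-\Psi}$ and $\Psi_i=G(\beta1_{B_{i-1}})$. By \eqref{far}, on $B_i$ we have
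$$
\Psi\le\Psi_i+c_i,\qquad\text{where } c_i=C\Big(1+\sum_{l<i}\epsilon_l\Big).
$$
Since $1\le e^{-\Psi_i}+\Psi_i$, Lemma \ref{superY} gives
$$
|v|\le4e^{c_i}Z+8\kappa_0u+|v|\Psi_i\quad\text{on }B_i .
$$
We average this over $B_i$. By the symmetry of $G$ and \eqref{Gv},
$$
r_i^2\av{|v|\Psi_i}_i\le Cr_i^2\av{\beta\,G|v|}_{i-1}\le C\epsilon_{i-1}L_i .
$$
By $\kappa_0\le\beta$ and \eqref{uL}, the same bound holds for $r_i^2\av{\kappa_0u}_i$. Thus, for large $i$,
\begin{equation}\label{rec}
L_{i+1}-L_i\le C\epsilon_{i-1}L_i+4e^{c_i}r_i^2\av Z_i .
\end{equation}
Moreover $r_i^2\av Z_i\preceq r_i^{d+4-n}=r_i^{-d}$ by Proposition \ref{flux}.

\smallskip\noindent{\bf Step III.} We use \eqref{rec} twice. Since $\epsilon_i\to0$, we have $c_i=o(i)$. So Lemma \ref{gron} gives $L_i\preceq r_i^{-d-\delta}$ for every $\delta>0$. By \eqref{thL} and \eqref{boot}, $\sum\epsilon_i<\infty$, and so $c_i$ is bounded. Now Lemma \ref{gron} gives $L_i\preceq r_i^{-d}$. By \eqref{thL}, $\sum\theta_i<\infty$. This contradiction proves that $S$ is $d$-polar.

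\smallskip\noindent{\bf Step IV.} For the converse, take $u$ from Lemma \ref{build}. By \eqref{sc}, the scalar curvature of $u^{2/d}\bar g$ has the sign of
$$
\mathcal R(u)=-\Delta u-\frac{|\nabla u|^2}{d\,u}+d\,Ju .
$$
This expression is concave and homogeneous of degree one in $u$, hence superadditive. For $s=4-n+\tau$ with $\tau\in\{0,\frac12\}$, a computation in normal coordinates gives
$$
\begin{aligned}
\mathcal R(\rho^s)&=|s|\,\tau\big(1+\tfrac1d\big)\rho^{s-2}+O(\rho^s),\\
P\rho^s&=s(s-2)(2+\tau)\tau\,\rho^{s-4}+O(\rho^{s-2}).
\end{aligned}
$$
Hence $\mathcal R(K)\ge c\rho^{\frac52-n}-C$ and $PK\ge c\rho^{\frac12-n}-C$. We have $\mathcal R(u)\ge\int\mathcal R(K)d\mu$ and $n-\frac52>d$. So \eqref{blow} shows that $\mathcal R(u)$ and $Pu$ are positive near $S$.
\end{proof}

\subsection{$Q$-curvature equations in dimension $4$}
Here $d=0$, $u=1$ and $v=-\Delta w$.

\begin{proof}[Proof of Theorem \ref{T3}]
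Since $\nabla w\in L^2$, we can solve $-\Delta z=\dv(T\nabla w)$ with $z\in W^{1,2}_0(D)\subset L^4(D)$. The solution is smooth off $S$. Put
$$
F=Q^-[g]e^{4w}+|Q[\bar g]|\in L^1(D),\qquad Y=v+z+GF .
$$
By \eqref{Q}, $Y$ is superharmonic off $S$. On $\{Y<0\}$, \eqref{vlow} shows that both $N^2$ and $-Y$ are at most $\kappa_0+|z|\in L^2$. So $Y$ is bounded below, by Lemma \ref{lower} with $b=0$. As $\mathrm{Cap}_2(S)=0$, the function $Y$ extends to a superharmonic function on $D$. By Lemma \ref{vL1},
$$
\sigma:=Pw=-\Delta Y-F
$$
is a signed Radon measure on $D$. Off $S$ it has density $Q[g]e^{4w}-Q[\bar g]$. Therefore $Q[g]$ is integrable near $S$.

Let $\Gamma\ge0$ be the kernel $\frac1{8\pi^2}\log\frac1\rho$, cut off smoothly away from the diagonal. Then $P\Gamma(x,\cdot)=\delta_x+O(\rho^{-2})$. Also $w\in L^3$ by \eqref{int}. So near $S$,
$$
w=\int\Gamma(\cdot,x')\,d\sigma(x')+O(1).
$$
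Suppose that $x\in S$ and $\sigma(\{x\})<8\pi^2\alpha$ for some $\alpha\in(0,1)$. Then near $x$,
$$
w\le\alpha\log\frac1{\rho(x,\cdot)}+\int\Gamma(\cdot,x')\,d\sigma'(x')+C,
$$
where $\sigma'$ is the restriction of $\sigma^+$ to a punctured ball at $x$. The mass of $\sigma'$ is as small as we wish. By Jensen's inequality, as in \cite{BM}, we can therefore arrange that $\exp\int\Gamma d\sigma'\in L^p$ for any prescribed $p<\infty$. Since $3+\alpha<4$, H\"older's inequality makes $e^w\rho(x,\cdot)^{-3}$ integrable near $x$. This contradicts Lemma \ref{compl}. Thus $\sigma(\{x\})\ge8\pi^2$ for all $x\in S$, and $S$ is finite.

Suppose that $M$ is closed and $g$ is defined on $M\setminus S$. Then $Pw$ is a measure on $M$ of total mass zero. Hence
$$
\int_{M\setminus S}Q[g]\,dvol[g]\le\int_MQ[\bar g]\,dvol-8\pi^2\,\#S .
$$
The Chern--Gauss--Bonnet formula for $\bar g$ and the conformal invariance of $|\mathrm{Weyl}|^2dvol$ now give \eqref{CV}.

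For the converse, take $w=-\log\rho-\rho^{1/2}$ near each point of $S$, where $\rho$ is the distance to that point. The metric is complete. Moreover $J[g]e^{2w}=(1+o(1))\rho^{-2}$ and $Q[g]e^{4w}=(\frac{15}{16}+o(1))\rho^{-7/2}$.
\end{proof}

\subsection{On the exponents}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\frac{n-4}2<\tau<\frac{n-2}2$. Let $S\subset\mathbb R^n$ be a Cantor set carrying a measure $\nu$ with $\nu(B_r(x))\asymp r^\tau$ for $x\in S$ and $r<1$. Let $\rho$ now denote the distance to $S$. The function
$$
U=\int|x-x'|^{2-n}d\nu(x')\asymp\rho^{\tau+2-n}
$$
is positive and harmonic off $S$. So $g=U^{4/(n-2)}|dx|^2$ is scalar flat, and
$$
\rho e^w\asymp\rho^{-\lambda},\qquad\text{where } \lambda=1-\frac{2\tau}{n-2}>0 .
$$
In particular $g$ is complete near $S$. Interior estimates give $|\nabla^kw|\le C\rho^{-k}$ for $1\le k\le4$. Hence $|Q[g]|\le C\rho^{4\lambda}$, and for finite $q>q_n$,
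$$
\int|Q[g]|^qdvol[g]\le C\int\rho^{\lambda(4q-n)-n}dx .
$$
Since $vol\{\rho<r\}\le Cr^{n-\tau}$, this is finite when $\lambda(4q-n)>\tau$. By \eqref{qn}, that inequality holds for $\tau$ close to $\frac{n-4}2$. This proves (1) for $q_n<q\le\infty$.

Next let $q<1$. Replace $U$ by $U-|x|^2$ near $S$, so that $R[g]>0$. Choose $0\le c_k\in C_c^\infty(D\setminus S)$ with locally finite supports and $\sum c_k\ge1+|Q[g]|e^{4w}$. Let $\phi_k\ge0$ be smooth and $1$-periodic with mean $1$, and let $h_k$ be periodic with $h_k''''=1-\phi_k$. For $0<\epsilon_k\le1$ put
$$
\tilde w=w+\sum_kc_k\,\epsilon_k^4\,h_k(x_1/\epsilon_k),\qquad\tilde g=e^{2\tilde w}|dx|^2 .
$$
The $k$-th term is $O(\epsilon_k)$ in $C^3$, and its bi-Laplacian is $c_k(1-\phi_k(x_1/\epsilon_k))+O(\epsilon_k)$. Moreover, $Q[g]e^{4w}-\Delta^2w$ is a polynomial in the derivatives of $w$ of order at most three. So for sufficiently small $\epsilon_k$ we have $|\tilde w-w|\le1$, $R[\tilde g]>0$, and
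$$
Q[\tilde g]e^{4\tilde w}\ge-\sum_kc_k\,\phi_k(x_1/\epsilon_k).
$$
It follows that $\int(Q^-[\tilde g])^qdvol[\tilde g]\le\sum_kC_k\int_0^1\phi_k^q$, where $C_k$ does not depend on the choices of $\phi_k$ and $\epsilon_k$. Since $q<1$, the sum is finite if the $\phi_k$ are chosen concentrated enough. This completes (1).

For (2), let $S$ be the closed unit ball, $\rho=|x|-1$ and $w=1/\rho$. The metric is complete near $S$. For small $\rho$ we have $\Delta^2w>0$ if $n=4$, and $\Delta^2e^{dw}>0$ if $n\ge5$. So $Q[g]>0$. Finally $|R[g]|\le C\rho^{-4}e^{-2/\rho}$, which lies in $L^p(g)$ for all $p\in(\frac n2,\infty]$.
\end{proof}

\begin{remark}
The literal analogue of Theorem \ref{T3} for the $Q$-curvature of order $n$ is false in every even dimension $n\ge6$. Indeed, $\mathbb H^3\times\mathbb S^{n-3}$ is a complete conformal metric on $\mathbb S^n\setminus\mathbb S^2$, with scalar curvature $(n-3)(n-4)-6\ge0$. Its $Q$-curvature of order $n$ vanishes, because $\Delta^{n/2}\log|x|=0$ on $\mathbb R^{n-2}\setminus\{0\}$.
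\end{remark}

\begin{thebibliography}{CQY2}
\bibitem[AH]{AH} D. R. Adams and L. I. Hedberg, \emph{Function spaces and potential theory}, Springer, 1996.
\bibitem[BM]{BM} H. Brezis and F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991).
\bibitem[Ca]{Ca} G. Carron, \emph{In\'egalit\'e de Sobolev et volume asymptotique}, Ann. Fac. Sci. Toulouse Math. 21 (2012), 151--172.
\bibitem[CH]{CH} G. Carron and M. Herzlich, \emph{The Huber theorem for non-compact conformally flat manifolds}, Comment. Math. Helv. 77 (2002), 192--220.
\bibitem[CHY]{CHY} S.-Y. A. Chang, F. Hang and P. Yang, \emph{On a class of locally conformally flat manifolds}, Int. Math. Res. Not. (2004).
\bibitem[CQY1]{CQY1} S.-Y. A. Chang, J. Qing and P. Yang, \emph{On the Chern--Gauss--Bonnet integral for conformal metrics on $\mathbb R^4$}, Duke Math. J. 103 (2000).
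\bibitem[CQY2]{CQY2} S.-Y. A. Chang, J. Qing and P. Yang, \emph{Compactification of a class of conformally flat 4-manifold}, Invent. Math. 142 (2000).
\bibitem[CL]{CL} B. Chen and Y. Li, \emph{Huber's theorem for manifolds with $L^{n/2}$ integrable Ricci curvatures}, arXiv:2111.07120.
\bibitem[De]{De} J. Deng, \emph{Locally conformally flat manifolds with positive scalar curvature: Kleinian groups, moduli spaces, and Euclidean rigidity}, arXiv:2609.02267.
\bibitem[GT]{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.
\bibitem[HW]{HW} L. I. Hedberg and T. Wolff, \emph{Thin sets in nonlinear potential theory}, Ann. Inst. Fourier 33 (1983).
\bibitem[Hu]{Hu} A. Huber, \emph{On subharmonic functions and differential geometry in the large}, Comment. Math. Helv. 32 (1957).
\bibitem[Ka]{Ka} A. Karakhanyan, \emph{Singular Yamabe problem for scalar flat metrics on the sphere}, arXiv:1711.01669.
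\bibitem[KWW]{KWW} M. Khuri, J. Wang and J. Wang, \emph{Riemannian positive mass theorem in all dimensions in the presence of low-codimension singularities}, arXiv:2606.23529.
\bibitem[LWX]{LWX} M. Li, J. Wei and X. Xu, \emph{On geometry of $Q_g^{(2k)}$-curvature}, arXiv:2506.20165.
\bibitem[LZ]{LZ} W. Li and H. Zhang, \emph{Singular Yamabe metrics on complements of closed sets}, arXiv:2610.21963.
\bibitem[MQ]{MQ} S. Ma and J. Qing, \emph{Linear potentials and applications in conformal geometry}, arXiv:2209.02823.
\bibitem[SY]{SY} R. Schoen and S.-T. Yau, \emph{Conformally flat manifolds, Kleinian groups and scalar curvature}, Invent. Math. 92 (1988).
\bibitem[WW]{WW} S. Wang and Y. Wang, \emph{Integrability of scalar curvature and normal metric on conformally flat manifolds}, J. Differential Equations 265 (2018).
\end{thebibliography}

\end{document}
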